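\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{con}{Conventions}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathbb{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathrm{H}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\uu{\mathfrak{u}}
\newcommand\cX{\mathcal{X}}
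\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\dR{\mathrm{dR}}
\newcommand\eps{\varepsilon}

\title[The Shafarevich conjecture for pencils]{The Shafarevich conjecture for Lefschetz pencils and transversal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Shafarevich conjecture for arbitrary smooth projective varieties equipped with two hypersurface sections of large degree which span a Lefschetz pencil. When the variety and one of the sections are fixed, the Lefschetz condition is not needed. As applications, we obtain the Shafarevich conjecture for smooth hypersurfaces in $\PP^n$ transversal to a quadric, and the finiteness of integral points on the complement of the dual of any smooth hypersurface of degree at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Shafarevich conjecture for a class of varieties predicts that only finitely many of its members have good reduction outside a given finite set of places of a number field. Javanpeykar and Loughran \cite{JL21} express this as the \emph{arithmetic hyperbolicity} of a moduli stack. They expect it for canonically polarised surfaces \cite[\S6.1]{JL21} and for smooth hypersurfaces \cite{JL17}.

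The known cases depend on a commutative algebraic group. Either the Hodge structure is controlled by an abelian variety, so that Faltings's theorem \cite{Fal83} applies, or the variety is unramified over an abelian variety or a torus. In this paper we prove finiteness theorems for varieties of any dimension, Hodge level and fundamental group, at the cost of marking two divisors on them.

Throughout, $K$ is a number field, $S$ is a finite set of finite places of $K$, and $A=\OO_K[S^{-1}]$.

\subsection{Lefschetz pencils}
Let $a,b\geq 1$ and $n\geq 2$. A \emph{triple} $(Z,D_0,D_1)$ of bidegree $(a,b)$ over a base consists of a smooth closed subscheme $Z\subset\PP^m$, with geometrically connected fibres of dimension $n$, and two divisors $D_i=Z\cap\{f_i=0\}$, where $f_0,f_1$ are forms of degrees $a,b$. We require $D_0$, $D_1$ and $D_0\cap D_1$ to be smooth over the base, of relative dimensions $n-1$, $n-1$ and $n-2$. We put
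$$L=\OO_Z(1),\qquad D=D_0+D_1,\qquad U=Z\setminus D,\qquad u=f_0^b/f_1^a .$$
Over a field of characteristic zero, a \emph{node} of the triple is a non-degenerate geometric critical point of the function $u$ on $U$. The triple is \emph{nodal} if every critical point is a node. For $a=b$ this says that the singular members of the pencil spanned by $D_0$ and $D_1$ have only ordinary double points, which holds for a general pair of divisors on any $Z$. We say that the triple has \emph{large degree} if
\begin{equation}\label{eq:large}
(a+b-2n-2)L-K_Z\quad\text{is ample.}
\end{equation}
This holds once $a+b$ exceeds a bound depending only on $m$ and the Hilbert polynomial of $Z$.

\begin{theorem}[Shafarevich for Lefschetz pencils]\label{thm:pencils}
Fix $m$, $a$, $b$ and a Hilbert polynomial. The triples over $A$ with these invariants, whose generic fibre is nodal and of large degree, lie in finitely many isomorphism classes over $\Qbar$.
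\end{theorem}

The variety $Z$ is allowed to move here, and it may be, for instance, any pluricanonically embedded variety. The nodal condition is imposed over $K$ only. Modulo primes, the singular members of the pencil may collide or acquire worse singularities, so the unit equation does not apply to the critical values. Theorem \ref{thm:pencils} is thus the strong form of the Lang--Vojta conjecture for these moduli spaces of log canonically polarised pairs, with an explicit exceptional locus.

\subsection{Hypersurfaces transversal to a fixed one}
If we fix $Z$ and $D_0$, then there is no exceptional locus.

\begin{theorem}\label{thm:fixed}
Let $Z\subset \PP^m_A$ be smooth, with geometrically connected fibres of dimension $n\geq2$. Let $D_0\subset Z$ be a smooth hypersurface section of degree $a\geq n+2$, and let $b\geq 1$ satisfy \eqref{eq:large} over $K$. Then there are only finitely many $D_1$ for which $(Z,D_0,D_1)$ is a triple of bidegree $(a,b)$ over $A$.
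\end{theorem}

This should be compared with the theorem of Lawrence and Sawin \cite{LS} on hypersurfaces in an abelian variety. Here the ambient variety is arbitrary. For projective space we can also treat small degrees.

\begin{theorem}\label{thm:Pn}
Let $n\geq 3$ and $\max(a,b)\geq 3$, and assume that $a\neq b$ or $a+b>n+1$. Consider pairs $(X_0,X_1)$ of smooth hypersurfaces in $\PP^n_A$ of degrees $(a,b)$ which meet transversally over $A$. Each of the following sets of pairs is finite up to the action of $\PGL_{n+1}(A)$.
\begin{enumerate}
\item The pairs with a given $X_0$, provided that $a\geq 2$.
\item The pairs whose generic fibre has at least one node.
\end{enumerate}
\end{theorem}

The cases $a=2$ and $b=1$ give the following two statements.

\begin{corollary}\label{cor:quadric}
Let $n,d\geq 3$ and let $Q\subset\PP^n_A$ be a smooth quadric. Up to automorphisms of $(\PP^n_A,Q)$, there are only finitely many smooth hypersurfaces $X\subset\PP^n_A$ of degree $d$ such that $X\cap Q$ is smooth over $A$ of relative dimension $n-2$.
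\end{corollary}

\begin{corollary}\label{cor:dual}
Let $n\geq 3$ and let $X\subset\PP^n_{\Qbar}$ be a smooth hypersurface of degree at least $3$. Then the complement of the dual hypersurface $X^\vee$ in the dual projective space is arithmetically hyperbolic over $\Qbar$.
\end{corollary}

For smooth hypersurfaces with no marking, Lawrence and Venkatesh \cite{LV} proved that the $\ZZ[S^{-1}]$-points of the parameter space are not Zariski dense when $n$ and $d$ are large. Baldi, Klingler and Ullmo \cite{BKU} made the exceptional set independent of $S$. Corollary \ref{cor:quadric} gives finiteness, for all $n,d\geq 3$ and all number fields, but it needs one more resultant to be a unit. We do not know how to remove the quadric, and we do not prove the Shafarevich conjecture for unmarked hypersurfaces. The analogue of Corollary \ref{cor:dual} for duals of curves is due to Chen, Garcia-Fritz, Mathur and Pasten \cite{CGMP}, who reduce it to the theorems of Siegel and Faltings.

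\subsection{Integral points and monodromy}
We use the $p$-adic period maps of Lawrence and Venkatesh \cite{LV}, together with their observation that large Frobenius orbits make the centraliser of Frobenius small. Twisting by characters of finite order, and controlling semisimplification inside the monodromy group, are ideas of Lawrence and Sawin \cite{LS}. They were developed further in \cite{JKLM,KM23,KM25} for varieties related to abelian varieties, and by Ji \cite{Ji} for certain hypersurfaces in tori. To obtain finiteness, those papers prove that the monodromy is big on every non-constant subfamily, using convolution on a commutative group.

We do not compute any monodromy group. Instead we show that dense integral points bound the monodromy of the cyclic covers $v^N=u$, uniformly in $N$ (Theorem \ref{thm:bound}). This forces a Picard--Fuchs equation, which depends on an exponent $s$, to be independent of $s$ up to a twist (Proposition \ref{prop:indep}). The equation is irreducible. On the other hand, it acquires a factor of order one when $s$ tends to infinity or to a special finite value. It therefore has order one, and a Torelli theorem shows that the family is isotrivial.

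\subsection*{Outline of the paper}
In \S\ref{sec:bound} we prove the bound on monodromy. In \S\ref{sec:twisted} we apply it to the twisted cohomology of a family of triples. The Torelli theorems are in \S\ref{sec:torelli}, and the results above are deduced in \S\ref{sec:proofs}.

\begin{con}
We fix an embedding $\Qbar\subset\CC$. A variety over a number field has \emph{dense integral points} if the integral points of some model over some ring of $S$-integers are Zariski dense. This property passes to a resolution of singularities, by the valuative criterion of properness after enlarging $S$. Arithmetic hyperbolicity is meant in the sense of \cite[Def.~4.1]{JL21}. Hodge filtrations are decreasing and are denoted by $F$.
\end{con}

\section{Dense integral points bound the monodromy}\label{sec:bound}

Let $\cX\to Y$ be a smooth projective morphism of pure relative dimension $n$, with $Y$ a smooth connected complex variety. The Zariski closure of the monodromy group on $\HH^n(\cX_y,\CC)$ has semisimple identity component \cite[4.2.9]{Del71}. Its Lie algebra $\g$ underlies a Hodge substructure of $\End\HH^n(\cX_y)$. We put
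$$\nu(\cX/Y)=\dim\g/F^0\g .$$

\begin{theorem}\label{thm:bound}
Let $Y$ be a smooth geometrically connected quasi-projective variety over $K$ with dense integral points, and let $\kappa=[K:\QQ]$. Let $N$ be a prime. Let $\cX\to Y$ be smooth and projective of pure relative dimension $n$, with an action of the group scheme $\mu_N$ over $Y$. If every eigenspace of $\mu_N$ in $\HH^n(\cX_y,\CC)$ has dimension at most $r$, then
$$\nu(\cX/Y)\leq (n+1)(2\kappa^2r^2+\kappa\dim Y).$$
\end{theorem}

What matters is that the bound does not involve $N$. The proof occupies this section.

\subsection{Reduction to $\QQ$}
View a dense set of integral points of $Y$ as a set of integral points of the Weil restriction $\operatorname{Res}_{K/\QQ}Y$. Some irreducible component of its closure dominates $Y$ after base change to $K$. Let $Y'$ be a resolution of this component. It has dense integral points, and so is geometrically connected. Consider the family
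$$\cX'=\cX\times_YY'_K\to Y'_K\to Y'.$$
Its eigenspaces have dimension at most $\kappa r$, and $\dim Y'\leq\kappa\dim Y$. Over $\CC$, one summand of its cohomology is the pull-back of that of $\cX$ along a dominant map. Hence $\nu(\cX/Y)\leq\nu(\cX'/Y')$.

We may therefore assume that $K=\QQ$. Write $\nu=\nu(\cX/Y)$ and $\delta=\dim Y$. We may assume that $\delta>0$.

\subsection{Realisations of the monodromy algebra}
The algebraic monodromy group is reductive and preserves the cup product on $H=\HH^n(\cX_y)$. So its Lie algebra is the annihilator of its invariants in finitely many tensor powers $H^{\otimes k}$. By the global invariant cycle theorem \cite[4.1.1]{Del71}, these invariants are the K\"unneth components in $H^{\otimes k}$ of the classes restricted from a smooth projective compactification of the $k$-fold fibre power of $\cX$. We take this compactification over $\QQ$.

The same description defines a flat bundle of Lie algebras $\g_{\dR}$ on $Y$, and a Galois representation $\g_{p,y}\subset\End\HH^n(\cX_{y,\Qbar},\QQ_p)$ for each prime $p$ and each $y\in Y(\QQ)$. The $p$-adic comparison isomorphism \cite{Fal89} respects pull-backs and cup products. Therefore $D_{\dR}(\g_{p,y})=\g_{\dR,y}\otimes\QQ_p$ as filtered Lie algebras.

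Spread $\cX\to Y$ out to a smooth projective family over a smooth model of $Y$, inverting finitely many primes. Choose a good odd prime $p$ which generates $(\ZZ/N\ZZ)^\times$. Some residue class modulo $p$ contains a Zariski dense set $\Sigma$ of integral points. Fix $y_0\in\Sigma$, and from now on write $\g=\g_{\dR,y_0}\otimes\QQ_p$.

Parallel transport converges on the polydisc $\Delta$ of radius $1/p$ about $y_0$, and it is compatible with the crystalline Frobenius \cite[\S3]{LV}. For $y\in\Sigma$ it gives an identification
$$D_{\mathrm{cris}}(\g_{p,y})=(\g,\varphi,F_y),$$
where the automorphism $\varphi$ of the Lie algebra $\g$ is independent of $y$. Let $\sigma$ be the semisimple part of $\varphi$, and let $G=\Aut(\g)^\circ$. Let $\cF$ be the variety of filtrations of $\g$ which are split by a cocharacter of $G$ and have the same graded dimensions as $F_{y_0}$. It is a finite union of flag varieties of $G$, each of dimension $\nu$. We extend scalars to $\Qbar_p$ when convenient.

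\begin{lemma}\label{lem:centraliser}
The centraliser $Z_G(\sigma)$ has dimension at most $2r^2$.
\end{lemma}
\begin{proof}
Let $\bigoplus_{j\in\ZZ/N\ZZ}H_j$ be the eigenspace decomposition of the de Rham cohomology of $\cX_{y_0}$. Then $\g\subset\bigoplus_j\End H_j$. Frobenius maps $H_j$ onto $H_{pj}$, and so does its semisimple part. As $p$ generates $(\ZZ/N\ZZ)^\times$, an element of $\g$ fixed by $\sigma$ is determined by its components in $\End H_0$ and $\End H_1$.
\end{proof}

\subsection{The filtrations attached to integral points}
For a cocharacter $\lambda$ of $G$, let $U_\lambda$ be the unipotent group whose Lie algebra is the sum of the positive weight spaces of $\lambda$.

\begin{lemma}\label{lem:parabolic}
For each $y\in\Sigma$ there are $F'\in\cF$ and a cocharacter $\lambda$ of $Z_G(\sigma)$ fixing $F'$ with the following properties.
\begin{enumerate}
\item We have $F_y\in U_\lambda F'$.
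\item Up to isomorphism, the filtered vector space with operator $(\g,\sigma,F')$ depends only on the semisimplification of $\g_{p,y}$.
\item The orbit $U_\lambda F'$ has codimension at least $\nu/(n+1)$ in $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $D_{\mathrm{cris}}$ is a fibre functor on the Tannakian category generated by the global Galois representation $\g_{p,y}$. Let $T\subset\Aut(\g)$ be its automorphism group, which may be disconnected and non-reductive. It contains $\varphi$, and $F_y$ is split by a cocharacter $\mu$ of $T$ \cite[IV.2]{Saa}. Let $T^u$ be its unipotent radical. By Borel--Tits \cite[\S3]{BoT}, there is a parabolic subgroup $Q\subset G$, defined over $\QQ_p$ and normalised by $T$, whose unipotent radical contains $T^u$. Let $\uu$ be the Lie algebra of the unipotent radical of $Q$.

Over $\Qbar_p$, choose a Levi subgroup $R$ of $T$ containing $\sigma$. It lies in a Levi subgroup of the normaliser of $Q$ in $\Aut(\g)$, so it normalises a Levi subgroup of $Q$. Take a maximal torus of the latter, and let $\lambda$ be the sum of the coroots of the roots in $\uu$. This cocharacter is central in the Levi subgroup of $Q$ and does not depend on the torus. It is therefore centralised by $R$, and $U_\lambda$ is the unipotent radical of $Q$.

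The cocharacter $\mu$ is conjugate under $T^u$ to a cocharacter $\mu'$ of $R$. Let $F'$ be the filtration defined by $\mu'$. This gives (1). The semisimplification of the $T$-module $\g$ is the representation $T\to R\to\GL(\g)$, and the projection $T\to R$ sends $\sigma$ to $\sigma$ and $\mu$ to $\mu'$. This gives (2).

As $\uu$ is stable under $T$, it corresponds to a subrepresentation of $\g_{p,y}$. The determinant of this subrepresentation is a Hodge--Tate character of $\mathrm{Gal}(\Qbar/\QQ)$, and is therefore a power of the cyclotomic character times a character of finite order. It is pure of weight zero, so it has finite order. Thus the $\mu'$-weight spaces $\uu^j$ satisfy $\sum_jj\dim\uu^j=0$. Since only weights with $|j|\leq n$ occur, we get
$$\dim\uu^{<0}\leq n\dim\uu^{>0}.$$
The orbit $U_\lambda F'$ has dimension $\dim\uu^{<0}$. The nilradical opposite to $\uu$ is dual to $\uu$, so it contributes $\dim\uu^{>0}$ to $\nu=\dim\g^{<0}$. The codimension $c$ of the orbit therefore satisfies $c\geq\dim\uu^{>0}\geq(\nu-c)/n$, which is (3).
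\end{proof}

\begin{lemma}\label{lem:W}
The filtrations $F_y$ for $y\in\Sigma$ lie in a closed subset $W\subset\cF$ of codimension at least $\nu/(n+1)-2r^2$.
\end{lemma}
\begin{proof}
Faltings's lemma \cite[Lem.~2.3]{LV} states that there are finitely many semisimple $p$-adic Galois representations of given dimension which are unramified outside a given finite set, pure of a given weight, and have integral Frobenius polynomials. We apply it to $\HH^n(\cX_{y,\Qbar},\QQ_p)$, and find that the $\g_{p,y}$ have finitely many semisimplifications. By Lemma \ref{lem:parabolic}(2), the filtrations $F'$ lie in finitely many orbits of the centraliser of $\sigma$ in $\GL(\g)$.

Each such orbit $O$ meets $\cF$ in finitely many $Z_G(\sigma)$-orbits, by the argument of Richardson \cite{Ric}. Indeed, write $\End\g=\operatorname{ad}\g\oplus\mathfrak n$ as $\Aut(\g)$-modules. This decomposition is compatible with $\sigma$ and with every $F'\in\cF$. Suppose that $\xi\in\End\g$ commutes with $\sigma$ and defines a tangent vector to $\cF$ at $F'$. Then its component in $\mathfrak n$ preserves $F'$, and its other component is fixed by $\sigma$. So the tangent space of $O\cap\cF$ at $F'$ is that of $Z_G(\sigma)F'$, and every $Z_G(\sigma)$-orbit in $O\cap\cF$ is open.

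For a given $F'$, we can conjugate $\lambda$ into a fixed maximal torus of the stabiliser of $F'$ in $Z_G(\sigma)$. The cocharacters of a torus define only finitely many groups $U_\lambda$. Hence the $F_y$ lie in finitely many of the sets $Z_G(\sigma)U_\lambda F'$. We conclude by Lemmas \ref{lem:centraliser} and \ref{lem:parabolic}(3).
\end{proof}

\subsection{Functional transcendence}
Theorem \ref{thm:bound} follows from Lemma \ref{lem:W} and the next result. It is a form of the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BaT}. We give a proof, following the differential method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

\begin{proposition}\label{prop:AS}
A closed subset $W\subset\cF$ containing $F_y$ for all $y\in\Sigma$ has codimension less than $\delta$.
\end{proposition}
\begin{proof}
Adding its conjugates, we may assume that $W$ is defined over $\QQ_p$. Consider the scheme over $Y$ of Lie algebra isomorphisms from $\g$ to $\g_{\dR}$, and let $P$ be the component containing the identity at $y_0$. It is a $G$-torsor over a finite \'etale cover of $Y$. It has a flat connection, with $\g$-valued connection form $\varpi$. As the monodromy of this torsor is Zariski dense in $G$, no non-empty proper closed subvariety of $P$ is a union of leaves. Pulling back the Hodge filtration gives an equivariant map $\pi\colon P\to\cF$. Parallel transport gives a horizontal analytic section $\tau$ over $\Delta$ with $\pi(\tau(y))=F_y$.

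Let $J$ be the ideal of $\Sigma$ in the Tate algebra $\OO(\Delta)$. It has finitely many minimal primes. Replacing $\Sigma$ by a subset which is still Zariski dense in $Y$, we may assume that $J$ is prime. Some point of $\Sigma$ is a regular point of $\OO(\Delta)/J$, and completing there embeds this ring in $\QQ_p[[t_1,\dots,t_e]]$. In this way $\tau$ gives a horizontal formal germ in $\pi^{-1}(W)$ whose projection to $Y$ is Zariski dense.

Let $\Gamma\subset P$ be the Zariski closure of the germ over $\Qbar_p$. Its function field $\KK$ embeds in the fraction field $\KK_1$ of $\Qbar_p[[t_1,\dots,t_e]]$. Consider the $\KK$-linear map
$$\varpi\colon\Der(\KK)\to\g\otimes\KK .$$
The restrictions to $\KK$ of the $\partial/\partial t_i$ lie in $\ker(\varpi)\otimes\KK_1$, and they do not all vanish because $\delta>0$. So $\ker\varpi\neq0$.

We claim that $\varpi$ is surjective. If $\varpi(v)=0$, then the structure equation $d\varpi=-\frac12[\varpi,\varpi]$ gives $v(\varpi(w))=\varpi([v,w])$ for all $w$. So $v$ preserves the image of $\varpi$, and hence kills the ratios of its Pl\"ucker coordinates. These ratios are then killed by every $\partial/\partial t_i$, so they are constant. The image is thus $\h\otimes\KK$ for a subspace $\h\subset\g$, which is a subalgebra by the structure equation.

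Suppose that $\h\neq\g$. The algebraic hull $\h'$ of $\h$ satisfies $[\h',\h']\subset\h$, and $\g$ is semisimple, so $\h'\neq\g$. Let $G'\subset G$ be the corresponding connected group, and let $\Gamma'$ be the closure of $\Gamma G'$. On the generic tangent space of $\Gamma'$, the form $\varpi$ takes values in $\h'$. Moreover $\dim\Gamma'\geq\delta+\dim\h'$, as $\Gamma$ dominates $Y$. The generic tangent space of $\Gamma'$ is therefore $\varpi^{-1}(\h')$. So $\Gamma'$ is a proper closed subvariety which is a union of leaves. This contradiction proves the claim.

We conclude that $\dim G<\dim\Gamma\leq\dim\pi^{-1}(W)\leq\delta+\dim G-\operatorname{codim}W$.
\end{proof}

\section{Twisted cohomology of a family of triples}\label{sec:twisted}

\subsection{Cyclic covers}
Let $(Z,D_0,D_1)$ be a triple over $\CC$. For $s\in\CC$ put
$$s_0=\frac sa,\qquad s_1=\frac{n+1-s}b,\qquad\phi_s=f_0^{-s_0}f_1^{-s_1},\qquad\theta=\frac1{ab}\frac{du}u .$$
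Multiplication by $\phi_s$ turns sections of $L^{n+1}|_U$ into multivalued functions. This defines a flat connection $\nabla_s=\nabla_0-s\theta$ on $L^{n+1}|_U$, and we call the resulting flat bundle $M_s$. Put
$$V_s=\HH^n_{\dR}(U,M_s),\qquad B=\HH^0(Z,K_Z\otimes L^{n+1}).$$
Elements of $B$ are $n$-forms with values in $M_s$, so there is a natural map $B\to V_s$. In a family of triples, $V_s$ is a flat bundle, and $B$ is a vector bundle by Kodaira vanishing.

\begin{lemma}\label{lem:covers}
Given a family of triples over a smooth connected $K$-variety $Y$, there is an integer $r$ with the following property. For every prime $N$ there is a smooth projective family $\cX_N\to Y$ of relative dimension $n$, with an action of $\mu_a\times\mu_b\times\mu_N$, such that:
\begin{enumerate}
\item the eigenspaces of $\mu_N$ in $\HH^n(\cX_{N,y},\CC)$ have dimension at most $r$;
\item for $s\in\frac1N\ZZ\setminus\ZZ$, the flat bundle $V_s$ is an eigenspace of $\mu_a\times\mu_b\times\mu_N$ in the $n$-th cohomology of $\cX_N$.
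\end{enumerate}
\end{lemma}
\begin{proof}
We describe the fibres. Let $Z'\to Z$ be the cover given by $w_0^a=f_0$ and $w_1^b=f_1$ in the total space of $L\oplus L$. By transversality, $Z'$ is smooth, and $w_0,w_1$ define smooth transversal divisors on it. Put
$$\cX_N=\{v_1^Nw_0=v_0^Nw_1\}\subset Z'\times\PP^1 .$$
The blow-up $\cX_1$ of $Z'$ along $w_0=w_1=0$ maps to $\PP^1$, with smooth fibres over $0$ and $\infty$. As $\cX_N$ is its base change along $v\mapsto v^N$, it is smooth.

The $\mu_N$-invariant cohomology of $\cX_N$ is that of $\cX_1$. The preimage $U_N\subset\cX_N$ of $U$ is a torsor over $U$ under $\mu_a\times\mu_b\times\mu_N$. On the complement of $U_N$, the action of $\mu_N$ extends to an action of $\mathbb G_m$, so it is trivial on cohomology. For a non-trivial character of $\mu_N$, the eigenspaces in $\HH^*_c(U_N)$ and $\HH^*(\cX_N)$ therefore agree, and by duality they agree with the eigenspace in $\HH^*(U_N)$. Since $U_N$ is affine, they are concentrated in degree $n$, and have dimension $ab\,|\chi(U)|$. This proves (1). For (2), note that $\phi_s=w_1^{-n-1}(v_1/v_0)^{Ns}$ is single-valued on $U_N$.
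\end{proof}

For rational $s$ with $s_0,s_1\notin\ZZ$, the space $V_s$ has a Hodge filtration, which agrees with the one given by Lemma \ref{lem:covers}(2). If $0<s_0,s_1<1$, then $\nabla_s$ has residues $1-s_i$ on the lattice $L^{n+1}(-D)$. The Hodge filtration is then induced by the stupid filtration of the complex
\begin{equation}\label{eq:log}
\Omega^\bullet_Z(\log D)\otimes L^{n+1}(-D),
\end{equation}
whose spectral sequence degenerates at $E_1$ \cite[\S3]{EV}. In particular $F^nV_s=B$ in this range.

\begin{definition}
A family of triples is \emph{admissible} if $B\neq0$ and there are a non-empty real open interval $I$ and an integer $c$ with the following property. For every rational $s\in I$ we have $s_0,s_1\notin\ZZ$, and on each fibre $B$ maps isomorphically onto $F^cV_s$.
\end{definition}

\subsection{Independence of the exponent}
For the rest of this section, $Y$ is a smooth geometrically connected quasi-projective $K$-variety of positive dimension with dense integral points, carrying an admissible family of triples.

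Let $C\subset Y_\CC$ be a general curve section. Then $C$ is smooth and $\pi_1(C)\to\pi_1(Y_\CC)$ is surjective. Let $\KK=\CC(C)$ and fix a non-zero derivation $\partial$ of $\KK$. Treating $s$ as an indeterminate, we form the $\KK(s)$-vector space
$$E=\HH^n_{\dR}(U_{\KK(s)},M_s),$$
on which $\partial$ acts by the Gauss--Manin connection. Whenever $s_0,s_1\notin\ZZ$, the cohomology of $M_s$ is computed by \eqref{eq:log}, and the hypercohomology of that complex over $\KK[s]$ is finitely generated. So $E$ specialises to the generic fibre of $V_s|_C$ for all but finitely many $s\in I$.

Choose a basis $\omega_1,\dots,\omega_h$ of $B$ over $\KK$, and put $e=\omega_1\wedge\dots\wedge\omega_h\in\bigwedge^hE$. This is non-zero by admissibility. Let $\cD(\partial)\in\KK(s)[\partial]$ be the monic operator of least order $\rho$ which kills $e$. There is a unique $\alpha\in\KK(s)$ such that
$$\cD(\partial)=\cD^\natural(\partial+\alpha),$$
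where $\cD^\natural$ has no term of order $\rho-1$. For all but finitely many $s\in I$, these operators specialise to the corresponding operators for the section $e$ of $\bigwedge^hV_s$.

\begin{proposition}\label{prop:indep}
The coefficients of $\cD^\natural$ lie in $\KK$, and $\cD^\natural$ is irreducible over every finite extension of $\KK$. If $\rho=1$, then $F^cV_s$ is a flat subbundle of $V_s$ on $Y_\CC$ for some rational $s\in I$.
\end{proposition}
\begin{proof}
Fix $y_0\in C$, and for a prime $N$ put $I_N=I\cap(\frac1N\ZZ\setminus\ZZ)$. Let $G_N$ be the simply connected cover of the connected algebraic monodromy group of $\cX_N$, and let $\g_N$ be its Lie algebra. By Theorem \ref{thm:bound} and Lemma \ref{lem:covers}, the number of simple ideals of $\g_N$ not contained in $F^0\g_N$ is bounded independently of $N$. Each simple ideal acts faithfully on some eigenspace, and so has dimension at most $r^2$.

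The period map takes values in a single orbit of the connected monodromy group; this is a standard consequence of the theorem of the fixed part (see \cite{And}). Hence, in a flat frame near $y_0$, we can write $F_y=g(y)F_{y_0}$ with $g(y)\in G_N$ holomorphic in $y$.

For $s\in I_N$, the line $\ell_s=\bigwedge^hF^cV_{s,y_0}$ is stable under the parabolic subalgebra $F^0\g_N$. It therefore generates an irreducible $G_N$-submodule $\Pi_s\subset\bigwedge^hV_{s,y_0}$, in which it is the unique line stable under $F^0\g_N$. We have $\dim\Pi_s\leq2^r$. The simple ideals contained in $F^0\g_N$ act trivially on $\ell_s$, hence on $\Pi_s$. It follows that, as $s$ runs through $I_N$, the number of isomorphism classes of the $\Pi_s$ is bounded independently of $N$.

For $y\in C$ near $y_0$, the vector $e(y)$ spans the line $g(y)\ell_s$. By analytic continuation, the span of these lines is stable under $\pi_1(C)$, hence under $G_N$, so it is all of $\Pi_s$. Thus, apart from finitely many $s$, the solutions of the specialised operator $\cD$ are the functions
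$$y\mapsto\psi_s(y)\,\langle\gamma,g(y)x_s\rangle,\qquad\gamma\in\Pi_s^\vee .$$
Here $x_s$ spans $\ell_s$ and $\psi_s$ is a non-zero meromorphic function. Passing from $\cD$ to $\cD^\natural$ removes the dependence on $\psi_s$. So the specialisation of $\cD^\natural$ at $s\in I_N$ depends only on the isomorphism class of $\Pi_s$.

Each coefficient of $\cD^\natural$ is therefore a rational function of $s$ which takes a bounded number of values on $I_N$, outside a fixed finite set. As $\#I_N$ tends to infinity, this function is constant.

Now fix one such $s$. The module $\Pi_s$ is irreducible under the connected group $G_N$, and so under every subgroup of finite index of $\pi_1(C)$. Hence the specialisation of $\cD$ is irreducible over every finite extension of $\KK$, and so is its twist $\cD^\natural$. Finally, if $\rho=1$ then $\Pi_s=\ell_s$, so $g(y)$ fixes $F^cV_{s,y_0}$ for all $y\in Y_\CC$ near $y_0$.
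\end{proof}

\subsection{Two degenerations of the exponent}
We now show that $\rho=1$ in two situations. For the second, note that $s_1=0$ when $s=n+1$, so that $M_{n+1}$ extends to a flat bundle on $Z\setminus D_0$.

\begin{theorem}\label{thm:flat}
Assume that one of the following holds.
\begin{enumerate}
\item On the geometric generic fibre, no non-zero element of $B$ vanishes at all the nodes.
\item The variety $Z$ and the form $f_0$ are constant on $Y$, the map $B\to\HH^n(Z\setminus D_0,M_{n+1})$ is injective, and
$$\HH^{n-1}(Z\setminus D_0,M_{n+1})=\HH^{n-2}(D_1\setminus D_0,M_{n+1})=0 .$$
\end{enumerate}
Then $F^cV_s$ is flat on $Y_\CC$ for some rational $s\in I$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:indep}, it suffices to find a finite extension $\KK'/\KK$ and an element $\beta_0\in\KK'$ with
\begin{equation}\label{eq:riccati}
\cD^\natural(\partial+\beta_0)\cdot1=0 .
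\end{equation}
Indeed, $\partial-\beta_0$ is then a right factor of $\cD^\natural$, so $\rho=1$.

(1) The hypothesis is an open condition on $Y$, so it holds at the generic point of $C$. Choose $\KK'$ over which the nodes are rational, and put $\eps=1/s$. Let $x$ be a node, and let $\widehat\Omega^\bullet_x$ be the completion at $x$ of the de Rham complex of $L^{n+1}$ on $U_{\KK'}$. Give $\widehat\Omega^\bullet_x[[\eps]]$ the differential
$$\eps\nabla_s=-\theta+\eps\nabla_0 .$$
Modulo $\eps$ this is the Koszul complex of $\theta$, whose components generate the maximal ideal at $x$. So the $n$-th cohomology is free of rank one over $\KK'[[\eps]]$, and the class of a form reduces modulo $\eps$ to its value at $x$.

Inverting $\eps$, we get a line $E_x$ over $\KK'((\eps))$ and a restriction map $E\to E_x$. Since $U$ is affine, $\partial$ lifts to a derivation of $\OO(U_{\KK'})$, and the Gauss--Manin connection is the Lie derivative along this lift for the total connection on $M_s$. The Lie derivative extends to the completion. It makes $E_x$ a differential module for which the restriction map is horizontal.

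By hypothesis there are nodes $x_1,\dots,x_h$ with $\det(\omega_i(x_j))\neq0$. The image $e'$ of $e$ in the line $\bigwedge^h\bigoplus_jE_{x_j}$ is then non-zero. Write $\partial e'=(\beta-\alpha)e'$ with $\beta\in\KK'((\eps))$. From $\cD e=0$ we get $\cD^\natural(\partial+\beta)\cdot1=0$. If $\beta$ had a pole at $\eps=0$, then the term $\beta^\rho$ would have a pole of larger order than every other term. So $\beta$ is regular, and reducing modulo $\eps$ gives \eqref{eq:riccati}.

(2) Put $\eps=s-n-1$. The Gysin sequence of $D_1\setminus D_0$ in $Z\setminus D_0$ shows that $\HH^{n-1}(U,M_{n+1})=0$, and that $B$ injects into $\HH^n(U,M_{n+1})$. Let $\Lambda$ be the $n$-th cohomology of the global de Rham complex of $M_s$ on $U_\KK$, with coefficients in the discrete valuation ring $\KK[\eps]_{(\eps)}$. By the vanishing in degree $n-1$, the module $\Lambda$ is torsion-free. Moreover $\Lambda/\eps\Lambda=\HH^n(U,M_{n+1})$. Hence $\bigwedge^h\Lambda$ is a torsion-free $\partial$-stable submodule of $\bigwedge^hE$. It contains $e$, and the reduction $\bar e$ of $e$ modulo $\eps$ is non-zero.

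We may take the $\omega_i$ to be constant. At $\eps=0$ they come from the constant flat bundle $M_{n+1}$ on the constant variety $Z\setminus D_0$, so $\partial\bar e=0$. Suppose that $\alpha$ has a pole of order $k>0$ at $\eps=0$. Multiplying the relation $\cD^\natural(\partial+\alpha)e=0$ by $\eps^{k\rho}$ and reducing modulo $\eps$ gives $\bar e=0$, which is false. So $\alpha$ is regular. Reducing the relation then gives \eqref{eq:riccati}, with $\beta_0$ the value of $\alpha$ at $\eps=0$.
\end{proof}

\section{Torelli theorems}\label{sec:torelli}

\subsection{Triples of large degree}
We use the logarithmic Akizuki--Nakano theorem \cite[Cor.~6.4]{EV}: if $\mathcal A$ is ample, then
\begin{equation}\label{eq:AN}
\HH^j(Z,\Omega^i_Z(\log D)\otimes\mathcal A^{-1})=0\qquad\text{for }i+j<n .
\end{equation}
The line bundle $\mathcal B=K_Z\otimes L^{n+1}$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity. Together with \eqref{eq:large}, this shows that $a+b>n+1$. A family with one fibre of large degree is therefore admissible, with $c=n$ and $I=\{s:0<s_0,s_1<1\}$.

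\begin{lemma}\label{lem:large}
Let $(Z,D_0,D_1)$ be a complex triple of large degree.
\begin{enumerate}
\item If it is nodal, then no non-zero element of $B$ vanishes at all the nodes.
\item Let $s\in I$ be rational. If $F^nV_s$ is flat along a first order deformation of the triple, then the Kodaira--Spencer class in $\HH^1(Z,T_Z(-\log D))$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As a section of $\Omega^1_Z(\log D)$, the form $\theta$ has no zeros on $D$, because its residues are non-zero. Its zero scheme is thus the reduced set of nodes. With the differential $\theta\wedge$, the complex \eqref{eq:log} is a resolution of the restriction of $\mathcal B$ to the nodes. Its terms are $\Omega^i_Z(\log D)\otimes L^{n+1-a-b}$, and their cohomology vanishes in total degree $n-1$ by \eqref{eq:AN}. So restriction to the nodes is injective on $B$.

(2) We use the Koszul argument of Lieberman, Wilsker and Peters \cite{LWP}. Put $\mathcal T=T_Z(-\log D)$. We have $\mathrm{gr}_F^{n-1}V_s=\HH^1(Z,\mathcal T\otimes\mathcal B)$, and the derivative of $F^nV_s=B$ is cup product with the Kodaira--Spencer class. It therefore suffices to show that the map
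$$\HH^1(Z,\mathcal T)\to B^\vee\otimes\HH^1(Z,\mathcal T\otimes\mathcal B)$$
is injective. As $\mathcal B$ is globally generated, the sequence of vector bundles
$$0\to\mathcal T\to B^\vee\otimes\mathcal T\otimes\mathcal B\to\textstyle\bigwedge^2B^\vee\otimes\mathcal T\otimes\mathcal B^2$$
is exact. So it is enough that $\HH^0(Z,\mathcal T\otimes\mathcal B^2)=0$. But $\mathcal T\otimes\mathcal B^2=\Omega^{n-1}_Z(\log D)\otimes\mathcal A^{-1}$, where $\mathcal A$ is the ample line bundle in \eqref{eq:large}. We conclude by \eqref{eq:AN}.
\end{proof}

\subsection{Projective space}
Now let $Z=\PP^n$, with $(a,b)$ as in Theorem \ref{thm:Pn}. The space $B$ is spanned by the Euler form $\Omega=\sum_i(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_n$. The next lemma uses Griffiths's method of reducing the order of a pole \cite{Gri}.

\begin{lemma}\label{lem:Pn}
Every family of such triples is admissible. Moreover, let $s\in I$ be rational, and suppose that $F^cV_s$ is flat along a first order deformation $(g_0,g_1)$ of $(f_0,f_1)$. Then $(g_0,g_1)$ is tangent to the orbit of $\GL_{n+1}\times\mathbb G_m^2$.
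\end{lemma}
\begin{proof}
By symmetry we may assume that $a\leq b$, so that $b\geq3$. Choose $I$ and an integer $j\geq0$ such that $0<s_0<1$ and $j<s_1<j+1$ on $I$. If $a=b$, then $a+b>n+1$ and we take $j=0$. Put $k=n+1-jb=as_0+b(s_1-j)$, which is a positive integer. Division by $f_1^j$ identifies $M_s$ with a connection on $L^k|_U$, whose residues on $L^k(-D)$ lie in $(0,1)$.

For $l\geq 0$ let $P_l=\sum_{i+i'=l}L^k(iD_0+i'D_1)$, and let $P_l=0$ for $l<0$. By \cite[II.3.13]{Del70}, the step $F^q$ of the Hodge filtration is computed by the subcomplex with terms $\Omega^t\otimes P_{t-q}$. Since $f_0,f_1$ is a regular sequence, there are exact sequences
$$0\to\bigoplus_{i+i'=l-1}\OO(k+ia+i'b)\to\bigoplus_{i+i'=l}\OO(k+ia+i'b)\to P_l\to0 .$$
By Bott vanishing, $\Omega^t\otimes P_l$ has no higher cohomology, and its sections are sums of sections of the sheaves $\Omega^t(k+ia+i'b)$ with $i+i'=l$. Thus $F^{n-l}V_s$ is spanned by the global sections of $\Omega^n\otimes P_l$. By degeneration at $E_1$, if such a section is exact, then it is the differential of a section of $\Omega^{n-1}\otimes P_{l-1}$.

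Write $\phi=\phi_s$. The $n$-forms and the $(n-1)$-forms of pole type $(i,i')$ are
$$\gamma\,f_0^{-i}f_1^{\,j-i'}\phi\,\Omega\qquad\text{and}\qquad f_0^{-i}f_1^{\,j-i'}\phi\,\iota_v\Omega .$$
Here $\gamma$ is a form of degree $ia+(i'-j)b$, and $v$ is a vector field whose coefficients are forms of degree $1+ia+(i'-j)b$. When $i+i'<j$ both degrees are negative. When $i+i'=j$, the only $n$-forms are the multiples of $\phi\,\Omega$. So $\phi\,\Omega$ is not exact, and it spans $F^{n-j}V_s$. This proves admissibility, with $c=n-j$.

The derivative of $\phi\,\Omega$ along $(g_0,g_1)$ is $-(s_0g_0/f_0+s_1g_1/f_1)\phi\,\Omega$, which is a section of $\Omega^n\otimes P_{j+1}$. Suppose that its class is a multiple of $\phi\,\Omega$. The difference is then the differential of a section of $\Omega^{n-1}\otimes P_j$. Such a section has the form
$$\phi\,\iota_v\Omega+(f_1/f_0)\,\phi\,\iota_{v'}\Omega,$$
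where $v$ is linear, $v'$ is constant, and $v'=0$ unless $b=a+1$. For a form $\psi\,\iota_v\Omega$ of weight zero we have $d(\psi\,\iota_v\Omega)=\operatorname{div}(\psi v)\,\Omega$. We deduce that
$$s_0\frac{g_0-v(f_0)}{f_0}+s_1\frac{g_1-v(f_1)}{f_1}=\text{const}+(s_0+1)\frac{f_1\,v'(f_0)}{f_0^2}+(s_1-1)\frac{v'(f_1)}{f_0}.$$
The double pole along $D_0$ forces $v'(f_0)=0$. If $b=a+1$, then $D_0$ is smooth of degree $a\geq2$, so the partial derivatives of $f_0$ are linearly independent. Hence $v'=0$ in all cases. The simple poles now show that $g_i-v(f_i)$ is a constant multiple of $f_i$ for $i=0,1$.
\end{proof}

\section{Proofs of the finiteness theorems}\label{sec:proofs}

\subsection{Reduction to families with dense integral points}
The data $(Z,f_0,f_1)$ with given invariants are parametrised by a quasi-projective scheme over $\ZZ$. Let $\Sigma$ be the set of its $A$-points considered in one of our theorems. To show that $\Sigma$ meets finitely many geometric isomorphism classes, it suffices by noetherian induction to prove the following.

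\smallskip\noindent
$(*)$ \emph{Let $Y_0$ be an irreducible closed subvariety of the parameter space over $K$, of positive dimension, in which $\Sigma\cap Y_0$ is dense. Then the complex points of some dense open subset of $Y_0$ all give isomorphic triples.}
\smallskip

For Theorem \ref{thm:Pn}, we read ``isomorphic'' as ``projectively equivalent''. We let $Y$ be a projective resolution of $Y_0$, so that $Y$ is smooth, quasi-projective and geometrically connected, and has dense integral points. Being of large degree, being nodal, and having a node are open conditions. So each of them holds at the generic point of $Y$ if it holds on $\Sigma$.

We also use the following vanishing result. Let $X$ be smooth and projective, let $H\subset X$ be a smooth ample divisor, and let $M$ be a local system of rank one on $X\setminus H$ with non-trivial monodromy around each component of $H$. Then
\begin{equation}\label{eq:clean}
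\HH^i(X\setminus H,M)=0\qquad\text{for }i<\dim X .
\end{equation}
Indeed, this cohomology agrees with cohomology with compact supports, and $X\setminus H$ is affine.

\subsection{Arbitrary ambient varieties}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
The family over $Y$ is admissible. By Lemma \ref{lem:large}(1), it satisfies hypothesis (1) of Theorem \ref{thm:flat}. So $F^nV_s$ is flat for some rational $s\in I$. By Lemma \ref{lem:large}(2), the Kodaira--Spencer map of the family of pairs $(Z,D)$ vanishes on a dense open subset of $Y$. There, vector fields lift locally to vector fields on the total space tangent to $D_0$ and $D_1$. The family is therefore locally analytically trivial, which proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Here $Z$ and $f_0$ are fixed, and we check hypothesis (2) of Theorem \ref{thm:flat}. At $s=n+1$ we have $s_0=(n+1)/a\in(0,1)$. The two vanishing statements follow from \eqref{eq:clean}. The residue of the connection on $L^{n+1}(-D_0)$ lies in $(0,1)$. So the logarithmic Hodge spectral sequence of $(Z,D_0)$ degenerates, and it identifies $B$ with $F^n\HH^n(Z\setminus D_0,M_{n+1})$.

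As in the previous proof, we obtain $(*)$. The triples therefore lie in finitely many geometric isomorphism classes. Since $a\geq n+2$, the divisor $K_Z+D_0$ is ample, so the geometric automorphism group of $(Z,D_0)$ is finite. Hence there are finitely many generic fibres of $D_1$, and each of them determines $D_1$.
\end{proof}

\subsection{Hypersurfaces in projective space}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
We first prove finiteness up to projective equivalence over $\Qbar$. For this we may enlarge $S$, so that every hypersurface over $A$ is defined by a form. By Lemma \ref{lem:Pn}, the family over $Y$ is admissible. In case (2), hypothesis (1) of Theorem \ref{thm:flat} holds, because $\Omega$ is a nowhere vanishing section of $\mathcal B$.

In case (1) we fix $f_0$ and check hypothesis (2). If $a\nmid n+1$, the two vanishing statements follow from \eqref{eq:clean}. If $a\mid n+1$, then $M_{n+1}$ is trivial. By the Lefschetz hyperplane theorem and the Gysin sequence, $\PP^n\setminus X_0$ and $X_1\setminus X_0$ have no cohomology in degrees strictly between zero and their dimension. As $n\geq3$, this gives the required vanishing.

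Next, the class of $\Omega/f_0^{(n+1)/a}$ pulls back to the class of $\Omega$ on the Milnor fibre $\{f_0=1\}\subset\mathbb A^{n+1}$. The reduced cohomology of this fibre has a basis given by the forms $\gamma\,\Omega$, where $\gamma$ runs through a monomial basis of the Jacobian ring of $f_0$ (see \cite[Ch.~6]{Dim}). As $a\geq2$, the monomial $1$ is one of them. So the class of $\Omega$ is non-zero, and hypothesis (2) holds.

In both cases, Theorem \ref{thm:flat} and Lemma \ref{lem:Pn} show that $Y_0$ is generically tangent to the orbits of $\GL_{n+1}\times\mathbb G_m^2$. A dense open subset of $Y_0$ therefore lies in a single orbit, which proves $(*)$.

It remains to pass from $\Qbar$ to $A$. The group $\PGL_{n+1}$ acts properly over $\ZZ$ on the space of smooth hypersurfaces of any given degree at least $3$ \cite{Ben}. As $\max(a,b)\geq 3$, the quotient stack of transversal pairs is of finite type with finite diagonal. For such a stack, the twisting lemma \cite[Prop.~4.19]{JL21} states that each geometric isomorphism class contains only finitely many isomorphism classes of $A$-points. This completes the proof.
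\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:quadric} and \ref{cor:dual}]
Corollary \ref{cor:quadric} is Theorem \ref{thm:Pn}(1) with $(a,b)=(2,d)$.

For Corollary \ref{cor:dual}, spread $X$ out to a smooth hypersurface over a ring of $S$-integers. The scheme of hyperplanes transversal to it is a model of the complement of $X^\vee$. Apply Theorem \ref{thm:Pn}(1) with $X_0=X$ and $b=1$. Over any larger ring of $S$-integers in any number field, the integral points of this model form finitely many orbits under the group of projective automorphisms of $X$. This group is finite, as $\deg X\geq3$.
\end{proof}

\end{document}
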